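\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\def\E{\mathbb E}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\Z{\mathbb Z}
\def\M{\mathcal M}
\def\P{\mathcal P}
\def\sp{\operatorname{span}}
\def\supp{\operatorname{supp}}
\def\theta{\vartheta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title[Local optimality in the Fejes T\'oth problem]{The Fejes T\'oth conjecture on angles between lines holds near all conjectured optimal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 52A40, 31E05; Secondary 52C35, 90C26}
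\keywords{Potential energy minimization, sums of angles, Fejes T\'oth conjecture, local minimizers}

\begin{document}
\maketitle

\section{Introduction}\label{sec:intro}

Extremal problems on the sphere often ask for the minimum of a \emph{discrete energy} or of an \emph{energy integral},
\[
E_f(x_1,\dots,x_N)=\frac1{N^2}\sum_{i,j=1}^N f(\langle x_i,x_j\rangle),
\qquad
I_f(\mu)=\int_{\S^{d-1}}\int_{\S^{d-1}} f(\langle x,y\rangle)\,d\mu(x)\,d\mu(y),
\]
where $\mu$ is a Borel probability measure. If $f$ is even and smallest at $0$, the particles prefer to be orthogonal, and minimizers tend to have small support. Bilyk, Glazyrin, Matzke, Park, and Vlasiuk \cite{BGMPV} studied this effect and singled out two kernels of this kind. One is $|t|^p$, on which see also \cite{Park}. The other is the subject of this paper:
\[
f(t)=\arcsin|t|.
\]
From now on $I=I_f$ for this kernel. We identify $x$ with $-x$, so our measures live on the space of lines in $\R^d$. The natural metric there is the non-obtuse angle $\theta(x,y)=\frac\pi2-f(\langle x,y\rangle)$, and minimizing $I$ means maximizing the mean angle.

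In 1959 Fejes T\'oth \cite{FT} conjectured that the sum of the angles between $N$ lines is largest when the lines are spread as evenly as possible over the coordinate axes. He considered $d=3$; the general and continuous versions are discussed in \cite{BM}. We state them together. For $N\in\N$, let $\P_N$ be the set of measures $\frac1N\sum_{i=1}^N\delta_{x_i}$, with repetitions allowed, and let $\Lambda_N=\frac1N\Z$. Let $\P_\infty$ be the set of all probability measures, and let $\Lambda_\infty=\R$. Put
\[
T_{d,N}=\min\Big\{|n|^2:\ n\in\Lambda_N^d,\ \sum_i n_i=1\Big\}.
\]
The minimum is attained exactly when the entries of $n$ differ by at most $1/N$, and $0\le T_{d,N}-\frac1d\le\frac d{4N^2}$.

\begin{conjecture}[Fejes T\'oth]\label{conj}
For all $N\in\N\cup\{\infty\}$ and $\mu\in\P_N$,
\begin{equation}\label{eq:FT}
I(\mu)\ge\frac\pi2\,T_{d,N}.
\end{equation}
\end{conjecture}

Fejes T\'oth treated $N\le6$ lines in $\R^3$, and the planar case is known \cite{FVZ,BM}. In higher dimensions Bilyk and Matzke \cite{BM} proved $I(\mu)\ge\frac{69}{50d}$; see \cite{FVZ,GL} for $d=3$. Lim and McCann \cite{LM1,LM2} replaced the angle by its power $\theta^\alpha$. They proved the resulting weaker conjecture for $\alpha$ above a threshold. For every $\alpha>1$ they also showed that the orthonormal basis is a local optimizer in the $\infty$-Wasserstein metric, on a ball depending on $\alpha$.

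The exponent $\alpha=1$ of the conjecture itself is critical. Spreading an atom then gains energy to first order, and the gain can cancel the loss of orthogonality exactly. This produces many more optimizers. Call a measure \emph{split} if it is supported on a union of mutually orthogonal subspaces of dimension at most two. Split measures satisfy \eqref{eq:FT} by the planar case. The \emph{conjectured optimal measures} are the elements of
\[
\M_d=\Big\{\mu\in\P_\infty:\ \mu\text{ is split and }I(\mu)=\frac\pi{2d}\Big\}.
\]
This family is infinite-dimensional and contains both discrete and non-discrete measures (Lemma \ref{lem:split}). To our knowledge, for $d\ge3$ none of its members was known to be even a local minimizer. We prove that all of them are, in the weak-$*$ topology and uniformly in $N$.

\begin{theorem}\label{t:main}
For every $d$ there is a weak-$*$ open set $\mathcal U_d\supset\M_d$ with the following property. For every $N\in\N\cup\{\infty\}$, each $\mu\in\P_N\cap\mathcal U_d$ satisfies \eqref{eq:FT}, and the inequality is strict unless $\mu$ is split.
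\end{theorem}

The main step is the following statement, which also covers small $N$ and arbitrary multiplicities.

\begin{theorem}\label{t:caps}
For every $d$ there is $\delta>0$ with the following property. If $N\in\N\cup\{\infty\}$ and $\mu\in\P_N$ is supported within angle $\delta$ of the coordinate axes, then \eqref{eq:FT} holds, and the inequality is strict unless $\mu$ is split.
\end{theorem}

Thus Fejes T\'oth's configuration is a local optimizer for all $N$ and $d$. The continuous conjecture directly implies the discrete one only when $d$ divides $N$. Theorem \ref{t:main} removes the divisibility condition for large $N$.

\begin{corollary}\label{cor:discrete}
Suppose that every minimizer of $I$ over $\P_\infty$ belongs to $\M_d$. Then Conjecture \ref{conj} holds in $\R^d$ for all sufficiently large $N$, and for these $N$ every optimal configuration is split.
\end{corollary}

We do not prove Conjecture \ref{conj} in full: our results exclude counterexamples only near $\M_d$, and we give no explicit size for $\mathcal U_d$. They are analogous to the local minimality of the cube and of the Hanner polytopes in Mahler's problem \cite{NPRZ,Kim}, except that here the minima are not isolated.

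Section \ref{sec:background} collects preliminary facts. In Section \ref{sec:caps} we prove a quantitative form of Theorem \ref{t:caps}. It rests on an inequality for triples of points which is an identity in the plane and which respects the integrality of the weights. Theorem \ref{t:main} is proved in Section \ref{sec:weak}, and Section \ref{sec:cons} contains its consequences.

\section{Background}\label{sec:background}

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line.

\subsection{Split measures}
The lines in a plane form the circle $\R/\pi\Z$. For $r\in[0,\frac\pi2)$, divide it into the arc $A_r=[r,r+\frac\pi2)$ and its complement. Two lines at angle $\theta$ are separated for a set of $r$ of length $\theta$. Hence a measure carried by a plane satisfies the Stolarsky-type identity (cf. \cite{BM})
\begin{equation}\label{eq:plane}
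I(\mu)=\int_0^{\pi/2}\big(\mu(A_r)^2+\mu(A_r^c)^2\big)\,dr.
\end{equation}

\begin{lemma}\label{lem:split}
Every split $\mu\in\P_N$ satisfies \eqref{eq:FT}. A probability measure belongs to $\M_d$ if and only if $\R^d$ is an orthogonal sum of lines of mass $1/d$ and planes of mass $2/d$, and the restriction of the measure to each of these planes is invariant under rotation by $\pi/2$.
\end{lemma}

\begin{proof}
Complete the subspaces carrying $\mu$ to an orthogonal decomposition of $\R^d$ into lines and planes. By \eqref{eq:plane}, $I(\mu)=\int_0^{\pi/2}|n(r)|^2dr$, where $n(r)\in\Lambda_N^d$ lists the masses of the lines and of the two arcs in each plane. This gives \eqref{eq:FT}. The energy equals $\frac\pi{2d}$ exactly when all entries of $n(r)$ equal $1/d$ for almost every $r$, and hence for all $r$ by one-sided continuity. In a plane of mass $2/d$, this means that $[r,s)$ and $[r+\frac\pi2,s+\frac\pi2)$ always have the same mass.
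\end{proof}

A measure in a plane supported on two orthogonal lines will be called a \emph{cross}. For $\mu\in\P_N$ put
\[
\Delta(\mu)=I(\mu)-\frac\pi2T_{d,N}.
\]
We call $\mu$ \emph{exceptional} if $\Delta(\mu)\le0$ and $\mu$ is not split. Theorems \ref{t:main} and \ref{t:caps} say that certain sets contain no exceptional measures. There are none for $d\le2$. In a sequence of exceptional measures, $N$ is allowed to vary.

\subsection{Potentials}
The potential of $\mu$ is $F_\mu(x)=\int f(\langle x,y\rangle)\,d\mu(y)$. It is $1$-Lipschitz with respect to $\theta$, so weak-$*$ convergence of measures implies uniform convergence of their potentials.

\begin{lemma}\label{lem:pot}
Let $\mu_0\in\M_d$. Then $F_{\mu_0}\ge\frac\pi{2d}$, and the set $K$ on which equality holds contains $\supp\mu_0$.
\begin{enumerate}[(i)]
\item If $\mu_0=\frac1d\sum_i\delta_{e_i}$, then $K$ lies in the union of the coordinate planes.
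\item If $\Pi$ is one of the planes in Lemma \ref{lem:split} and $\mu_0|_\Pi$ is not a cross, then $K\subset\Pi\cup\Pi^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a,b\ge0$ with $a^2+b^2\le1$, the number $s=\arcsin a+\arcsin b$ is at most $\frac\pi2$ and satisfies $\sin^2s=a^2+b^2+2ab\cos s$. Therefore
\begin{equation}\label{eq:subadd}
\arcsin a+\arcsin b\ge\arcsin\sqrt{a^2+b^2},
\end{equation}
with equality only if $ab=0$ or $a^2+b^2=1$. Let $V$ run over the subspaces in Lemma \ref{lem:split}, and let $x_V$ be the projection of $x$ onto $V$. In each plane, pair every line with the line orthogonal to it. Then \eqref{eq:subadd} gives
\[
F_{\mu_0}(x)\ge\frac1d\sum_V\arcsin|x_V|\ge\frac\pi{2d}.
\]
Equality holds on $\supp\mu_0$, because $\int F_{\mu_0}\,d\mu_0=\frac\pi{2d}$. In case (i), the second inequality is strict if $x$ has at least three nonzero coordinates. In case (ii), the first is strict if $0<|x_\Pi|<1$: otherwise almost every line in $\Pi$ would be parallel or orthogonal to $x_\Pi$.
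\end{proof}

\begin{lemma}\label{lem:remove}
If $\mu_0\in\M_d$ is a limit of exceptional measures, then it is also a limit of exceptional measures $\mu_n$ supported within distance $o(1)$ of $K$.
\end{lemma}

\begin{proof}
Let $\mu_n\to\mu_0$ be exceptional, and fix $\tau>0$ and $z\in\supp\mu_0$. The restriction $\nu_n$ of $\mu_n$ to the points at distance at least $\tau$ from $K$ has mass $\varepsilon_n\to0$. Moving this mass to $z$ preserves the class $\P_N$ and changes the energy by
\[
2\int\big(F_{\mu_n}(z)-F_{\mu_n}\big)\,d\nu_n+I(\varepsilon_n\delta_z-\nu_n)\le-\big(c_\tau-o(1)\big)\varepsilon_n,
\]
where $c_\tau>0$ does not depend on $n$. For large $n$, either nothing has moved or the new measure has $\Delta<0$. In both cases it is exceptional. Now let $\tau$ tend to zero slowly with $n$.
\end{proof}

\subsection{Three elementary inequalities}
A prime will denote an independent copy, and all random variables are bounded and real. The first inequality is the classical energy distance inequality; see \cite{SR}. For independent $U$ and $V$,
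\begin{equation}\label{eq:energy}
2\E|U+V|-\E|U-U'|-\E|V-V'|=2\int_\R\big(\Pr(U\le r)-\Pr(-V\le r)\big)^2dr\ge0.
\end{equation}

\begin{lemma}\label{lem:four}
Let $\rho_1,\rho_2$ be pseudometrics on $\{1,2,3,4\}$. The smaller of the two diameters is at most $3\sum_{a<b}\min\{\rho_1(a,b),\rho_2(a,b)\}$.
\end{lemma}

\begin{proof}
Color each pair by an index at which the minimum is attained. A graph or its complement is connected, so one of the colors joins any two points by a path with at most three edges.
\end{proof}

Write $M(U)=\min_{a\in\R}\E|U-a|$. The minimum is attained at a median.

\begin{lemma}\label{lem:median}
There is an absolute constant $C$ such that every random vector $(U,V)$ satisfies
\[
M(U+V)\ge M(U)+M(V)-C\,\E\min\{|U-U'|,|V-V'|\}.
\]
\end{lemma}

\begin{proof}
Denote the last expectation by $\kappa$, and assume that $0$ is a median of both $U$ and $V$. Take four independent copies $(U_s,V_s)$, and let $s\in\{1,3\}$. Given the first and third copies, with probability at least $1/4$ we have both $U_1U_2\le0$ and $V_sV_4\le0$. By Lemma \ref{lem:four},
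\[
\E\min\{|U_1|,|V_s|\}\le4\,\E\min\{|U_1-U_2|,|V_s-V_4|\}\le72\kappa.
\]
The case $s=1$ gives $\E|U+V|\ge M(U)+M(V)-144\kappa$.

For $r>0$, the numbers $p=\Pr(U>r/2)$ and $q=\Pr(V>r/2)$ are at most $1/2$. Thus $2\Pr(U+V>r)-1\le2p+2q-1\le4pq$. For $a\ge0$ it follows that
\[
\E|U+V|-\E|U+V-a|=\int_0^a\big(2\Pr(U+V>r)-1\big)dr\le8\,\E\min\{|U_1|,|V_3|\}\le576\kappa.
\]
The case $a<0$ is symmetric.
\end{proof}

\section{Measures near the coordinate axes: the proof of Theorem \ref{t:caps}}\label{sec:caps}

Let $d\ge3$, let $\delta$ be small, and let $\mu$ be supported on the caps $X_i=\{x\in\S^{d-1}:|x-e_i|\le\delta\}$. Put $m_i=\mu(X_i)$ and $m=(m_1,\dots,m_d)$. When $m_j>0$, we write $\E_j$ for the average over $X_j$ with respect to $\mu$. We use the signed angle $\beta(x,y)=\arcsin\langle x,y\rangle$, and set
\[
B_{ij}=\int_{X_i}\int_{X_j}|\beta|\,d\mu\,d\mu\quad(i\ne j),\qquad \Phi(n)=|n|^2-T_{d,N}.
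\]
Thus $\Phi(n)\ge0$ for every $n\in\Lambda_N^d$ with sum one, even if some entries are negative. We have
\begin{equation}\label{eq:Delta}
\Delta(\mu)=\frac\pi2\Phi(m)+\sum_{i\ne j}B_{ij}-\sum_i\iint_{X_i^2}\theta\,d\mu\,d\mu.
\end{equation}

For $x,x'\in X_i$ let $\partial(y)=\beta(x',y)-\beta(x,y)$, and define, for $j\ne i$,
\[
\lambda_j(x,x')=\E_j|\partial|,\qquad \omega(x,x')=\sum_{j\ne i}\lambda_j-\max_{j\ne i}\lambda_j.
\]
Each $\lambda_j$ is a pseudometric on $X_i$, and $\lambda_j\le\theta\le3\delta$. It measures displacement in the direction of the $j$th cap. The failure of $\mu$ to be split is measured by
\[
\Omega=\sum_i\iint_{X_i^2}\omega\,d\mu\,d\mu,\qquad Q=\sum_{i,j,k\text{ distinct}}B_{ij}B_{jk}.
\]

\begin{proposition}\label{prop:caps}
There are $\delta_0,c_0>0$, depending only on $d$, such that if $\delta\le\delta_0$, $\mu\in\P_N$, and all $m_i\ge\frac1{3d}$, then
\[
\Delta(\mu)\ge c_0(\Omega+Q).
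\]
\end{proposition}

We first deduce the theorem.

\begin{proof}[The proof of Theorem \ref{t:caps}]
If $N\le d$, the diagonal terms of the energy already give \eqref{eq:FT}, with equality only for mutually orthogonal lines. So let $N>d$.

Suppose that some $m_i<\frac1{3d}$. Then $\Phi(m)\ge\frac4{9d^2}-\frac d{4N^2}$. For finite $N$ we also have $\Phi(m)\ge N^{-2}$, since every entry of a minimizing vector is at least $\frac1{2d}$. Together these bounds give $\Phi(m)\ge c$. By \eqref{eq:Delta}, $\Delta(\mu)>0$ for small $\delta$.

Otherwise Proposition \ref{prop:caps} applies, and $\Delta(\mu)\le0$ forces $Q=0$. The pairs $\{i,j\}$ with $B_{ij}>0$ then form a matching. The parts of $\supp\mu$ belonging to different components of this graph span mutually orthogonal subspaces. Each has dimension at least the number of its caps. There are $d$ caps in all, so these dimensions are exactly one or two, and $\mu$ is split.
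\end{proof}

The rest of the section proves Proposition \ref{prop:caps}, so we assume that all $m_i\ge\frac1{3d}$. The idea is to apply a planar argument to each pair of caps. If every displacement were included, the errors would be as large as $Q$ itself. We therefore include only displacements with a substantial component in the relevant direction.

Let $\eta>0$ be small. It will be fixed in terms of $d$ in Lemma \ref{lem:h}, and $\delta$ is then taken much smaller than $\eta$. For distinct $x,x'\in X_i$ put $v=(x'-x)/|x'-x|$. Since $v\perp x+x'$, we have $|v_i|\le\delta$. Call $j\ne i$ \emph{active} for the pair if $|v_j|\ge\eta$, and let $\chi_j(x,x')$ be the indicator of this event, with $\chi_j(x,x)=0$. At least one index is active. If $j$ is the only one, the pair is \emph{pure of type $j$}. Put
\[
\ell_j(x,x')=|\E_j\partial|,\qquad \sigma_j(x,x')=\E_j|\partial-\E_j\partial|.
\]
With integrals taken with respect to $\mu\times\mu$, let
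\[
D_{ij}=\iint_{X_i^2}\lambda_j,\qquad L_{ij}=\iint_{X_i^2}\chi_j\ell_j,\qquad R_{ij}=\frac{m_j}{m_i}\iint_{X_i^2}\chi_j\sigma_j.
\]

\subsection{An inequality for two caps}
For $s\in\R$ let $J(s)$ be the open interval between $0$ and $s$. Then
\begin{equation}\label{eq:J}
|J(s)\cap J(s')|=\tfrac12\big(|s|+|s'|-|s-s'|\big).
\end{equation}
Fix $i\ne j$ and put $\phi(x)=\E_j\beta(x,\cdot)$, so that $\ell_j(x,x')=|\phi(x)-\phi(x')|$. For $z\in X_i$ and $r\in\R$ define
\begin{align*}
P(z,r)&=\mu\{x\in X_i:\ \chi_j(z,x)=1,\ r\in J(\phi(x)-\phi(z))\},\\
H(z,r)&=\mu\{y\in X_j:\ r\in J(-\beta(z,y))\},
\end{align*}
and $\nu_{ij}=P-H$. These functions take values in $\Lambda_N$ and vanish for $|r|>3\delta$. We regard $\nu_{ij}$ as an amount of mass transferred from the $i$th axis to the $j$th. Set
\begin{align*}
S_{ij}&=\frac1{2m_i}\int_{X_i}\int_{-3\delta}^{3\delta}\Phi\big(m+\nu_{ij}(e_j-e_i)\big)\,dr\,d\mu(z)\ \ge0,\\
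Z_{ij}&=B_{ij}-\tfrac12L_{ij}-\tfrac12D_{ji}+R_{ij}+3\delta\,\Phi(m).
\end{align*}
The next lemma plays the role of \eqref{eq:energy} and of its integer version, the hypermetric inequality on the line \cite{DL}.

\begin{lemma}\label{lem:two}
We have $\iint\nu_{ij}\,dr\,d\mu=L_{ij}-B_{ij}$ and $Z_{ij}\ge S_{ij}$.
\end{lemma}

\begin{proof}
All double integrals in this proof are taken with respect to $dr\,d\mu(z)$. Clearly $\iint P=L_{ij}$ and $\iint H=B_{ij}$. By \eqref{eq:J},
\[
\iint H^2=m_jB_{ij}-\tfrac12m_iD_{ji}.
\]

To estimate $\iint P^2$, take $x_1,x_2,x_3\in X_i$ whose values of $\phi$ satisfy $\phi_1\le\phi_2\le\phi_3$, and write $\chi_{ab}=\chi_j(x_a,x_b)$. Letting each of the three points play the role of $z$ gives the total contribution
\[
\chi_{12}\chi_{13}(\phi_2-\phi_1)+\chi_{13}\chi_{23}(\phi_3-\phi_2)\le\frac12\sum_{a<b}\chi_{ab}(\phi_b-\phi_a).
\]
Integrating over triples yields $\iint P^2\le\frac12m_iL_{ij}$.

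For the mixed term take $x,x'\in X_i$ with $\chi_j(x,x')=1$, and $y\in X_j$. Write $l=\phi(x')-\phi(x)$, $b=\beta(x,y)$, and $b'=\beta(x',y)$. By \eqref{eq:J}, the choices $z=x$ and $z=x'$ together contribute
\[
|l|+\tfrac12\big(|b|-|b'-l|\big)+\tfrac12\big(|b'|-|b+l|\big)\ge|l|-|b'-b-l|.
\]
Hence $2\iint PH\ge m_jL_{ij}-m_iR_{ij}$. Combining these relations, we obtain
\[
\iint\nu_{ij}(\nu_{ij}+m_j-m_i)\le m_i\big(B_{ij}-\tfrac12L_{ij}-\tfrac12D_{ji}+R_{ij}\big).
\]
It remains to note that $\Phi(m+\nu(e_j-e_i))=\Phi(m)+2\nu(\nu+m_j-m_i)$.
\end{proof}

Let $Z=\sum_{i\ne j}Z_{ij}$. If $3d^2\delta\le\frac\pi2$, substituting the definition of $Z_{ij}$ into \eqref{eq:Delta} gives
\begin{equation}\label{eq:Delta2}
\Delta(\mu)\ge Z+\sum_i\iint_{X_i^2}h,\qquad
h=\sum_{j\ne i}\Big(\frac12\chi_j\ell_j+\frac12\lambda_j-\frac{m_j}{m_i}\chi_j\sigma_j\Big)-\theta.
\end{equation}

\subsection{The remainder}

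\begin{lemma}\label{lem:h}
For a suitable $\eta=\eta(d)$ and all sufficiently small $\delta$,
\[
\sum_i\iint_{X_i^2}h\ge c\,\Omega-C\delta Q.
\]
Moreover, $\ell_j=\lambda_j$ for pairs that are pure of type $j$, and $\lambda_j\le C\omega$ for all other pairs.
\end{lemma}

\begin{proof}
Until $\eta$ is fixed, the constants do not depend on it. For $y\in X_j$ we have $\partial(y)=\theta\,(v_j+O(\delta))$. Thus $\ell_j$ and $\lambda_j$ both equal $\theta(|v_j|+O(\delta))$, and $\sigma_j=O(\delta\theta)$.

Suppose first that at least two indices are active. One of them has $\eta\le|v_j|\le1/\sqrt2$, so that $|v_j|-v_j^2\ge\eta/4$. Inactive indices satisfy $\frac12|v_j|\ge v_j^2$. Since $\sum_{j\ne i}v_j^2\ge1-\delta^2$, we get
\[
h\ge\theta\,(\eta/4-C\delta)\ge\eta\theta/8,\qquad \eta\theta/2\le\omega\le d\,\theta.
\]
In particular $h\ge\frac\eta{8d}\omega$, and every $\lambda_j$ is at most $2\omega/\eta$.

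Now let the pair be pure of type $j$. After interchanging $x$ and $x'$ if necessary, $|v-e_j|\le C\eta$. Then $\lambda_j\ge\theta/2$ and $\omega=\sum_k\lambda_k$, where $k$ runs over the indices other than $i$ and $j$. For $y\in X_j$ let $\gamma(y)$ be the Euclidean distance from $y$ to $\sp\{x,x'\}$. Along the unit speed arc $x(s)$ from $x$ to $x'$ we have $\langle\dot x,y\rangle>0$, and so
\[
\frac d{ds}\beta(x(s),y)=\Big(1-\frac{\gamma^2}{1-\langle x(s),y\rangle^2}\Big)^{1/2}\in[1-2\gamma^2,1].
\]
Put $\Gamma=\E_j\gamma^2$. It follows that $\ell_j=\lambda_j\ge\theta-2\theta\Gamma$ and $\sigma_j\le4\theta\Gamma$, whence
\begin{equation}\label{eq:hpure}
h\ge\tfrac12\omega-C\theta\Gamma.
\end{equation}

To bound $\Gamma$, let $p=(x+x')/|x+x'|$ and take any $w_k\in X_k$. The vectors $p,v,(w_k)_k$ are within $C\eta$ of an orthonormal basis. The vector $y-\langle y,p\rangle p-\langle y,v\rangle v$ has length $\gamma$ and is orthogonal to $p$ and $v$. Therefore
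\[
\gamma^2\le C\sum_k\big(\langle y,w_k\rangle^2+\langle v,w_k\rangle^2+\langle p,w_k\rangle^2\big).
\]
We average over $y$ and the $w_k$, and write $\psi_k(x)=\E_k|\beta(x,\cdot)|$. The first term has mean at most $C\delta B_{jk}$. For the second, $|\langle v,w_k\rangle|\le2\eta$ and $\theta|\langle v,w_k\rangle|\le2|\partial(w_k)|$, so its mean is at most $4\eta\lambda_k/\theta$. The third has mean at most
\[
C\delta\big(\psi_k(x)+\psi_k(x')\big)\le C\delta\big(2\min\{\psi_k(x),\psi_k(x')\}+\lambda_k\big).
\]
Since $\theta\le2\lambda_j\le2\psi_j(x)+2\psi_j(x')$, we conclude that
\[
\theta\Gamma\le C\eta\,\omega+C\delta\sum_k\Big[\big(\psi_j(x)+\psi_j(x')\big)B_{jk}+\psi_j(x)\psi_k(x')+\psi_j(x')\psi_k(x)\Big].
\]
Fix $\eta$ so small that the first term uses up at most $\omega/4$ in \eqref{eq:hpure}. Because $\int_{X_i}\psi_j\,d\mu=B_{ij}/m_j$, the integral of the bracket over all of $X_i^2$ is at most $CQ$. This proves the lemma.
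\end{proof}

\begin{lemma}\label{lem:Q}
We have $Q\le C(\Omega+Z)$.
\end{lemma}

\begin{proof}
Let $i,j,k$ be distinct. All the quantities $B,D,L$ are at most one. Let $D^\circ_{ij}$ be the integral of $\lambda_j$ over the pairs in $X_i$ that are pure of type $j$. By Lemma \ref{lem:h},
\[
D^\circ_{ij}\le L_{ij}\le D_{ij}\le D_{ij}^\circ+C\Omega.
\]
The definition of $Z_{ij}$ now gives $B_{ij}\le L_{ij}+L_{ji}+C\Omega+Z$. It therefore suffices to bound the four terms of $(L_{ij}+L_{ji})(L_{jk}+L_{kj})$ by $C(\Omega+Z)$.

On $X_j$ we have $\min\{\lambda_i,\lambda_k\}\le\omega$. By Lemma \ref{lem:four}, $\lambda_i(y_1,y_2)\lambda_k(y_3,y_4)\le3\sum_{a<b}\omega(y_a,y_b)$. Integration gives $L_{ji}L_{jk}\le C\Omega$.

Next let the pairs $x,x'\in X_i$ and $w,w'\in X_k$ both be pure of type $j$. Their directions are close to $\pm e_j$, so
\[
\theta(x,x')\,\theta(w,w')\le C|\langle x'-x,w'-w\rangle|\le C\big(|\partial(w)|+|\partial(w')|\big).
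\]
Integrating in $w,w'$ gives $\theta(x,x')D^\circ_{kj}\le C\lambda_k(x,x')\le C\omega(x,x')$. Hence $D^\circ_{ij}D^\circ_{kj}\le C\Omega$, and so $L_{ij}L_{kj}\le C\Omega$.

For the two remaining terms we perform two transfers at once. On $(X_i\cup X_j)\times[-3\delta,3\delta]$ define $\nu=\nu_{ij}$ for $z\in X_i$ and $\nu=-\nu_{ji}$ for $z\in X_j$. By Lemma \ref{lem:two},
\[
\iint\nu=L_{ij}-L_{ji},\qquad\iint\Phi\big(m+\nu(e_j-e_i)\big)\le2Z.
\]
Define $\nu'$ in the same way with $k$ in place of $i$. For any values of $\nu$ and $\nu'$,
\begin{align*}
0&\le\Phi\big(m+\nu(e_j-e_i)+\nu'(e_j-e_k)\big)+\Phi(m)\\
&=\Phi\big(m+\nu(e_j-e_i)\big)+\Phi\big(m+\nu'(e_j-e_k)\big)+2\nu\nu'.
\end{align*}
Integrating over the product of the two domains gives $(L_{ij}-L_{ji})(L_{kj}-L_{jk})\ge-CZ$. Thus
\[
L_{ij}L_{jk}+L_{ji}L_{kj}\le L_{ij}L_{kj}+L_{ji}L_{jk}+CZ\le C(\Omega+Z).\qedhere
\]
\end{proof}

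\begin{proof}[The proof of Proposition \ref{prop:caps}]
By \eqref{eq:Delta2} and Lemmas \ref{lem:h} and \ref{lem:Q},
\[
\Delta(\mu)\ge Z+c\,\Omega-C\delta(\Omega+Z).
\]
For small $\delta$ this is at least a constant multiple of $\Omega+Z$. Another application of Lemma \ref{lem:Q} finishes the proof.
\end{proof}

\section{Weak neighborhoods of the optimal measures: the proof of Theorem \ref{t:main}}\label{sec:weak}

Let $d\ge3$. We treat the orthonormal basis and the other elements of $\M_d$ separately.

\begin{proposition}\label{prop:I}
The measure $\frac1d\sum_i\delta_{e_i}$ is not a limit of exceptional measures.
\end{proposition}

\begin{proposition}\label{prop:II}
Assume that Theorem \ref{t:main} holds in dimension $d-2$. Let $\mu_0\in\M_d$, and suppose that its restriction to one of the planes $\Pi$ in Lemma \ref{lem:split} is not a cross. Then $\mu_0$ is not a limit of exceptional measures.
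\end{proposition}

If all the planar parts of $\mu_0\in\M_d$ are crosses, then $\mu_0$ is uniform on an orthonormal basis. The weak-$*$ topology is metrizable, and there are no exceptional measures for $d\le2$. The two propositions therefore prove Theorem \ref{t:main} by induction on $d$.

In both proofs we argue by contradiction and take a sequence as in Lemma \ref{lem:remove}. We write $\mu$ for its $n$th term, with $n$ large. The symbol $o(A)$ denotes a quantity bounded by $\varepsilon_nA$, where $\varepsilon_n\to0$ uniformly in all the points involved.

For the first proposition, the difficulty is that a small amount of mass may lie far from the axes along the coordinate planes, where it costs nothing to first order. We shall move it into the caps by a random map. The errors will be paid for by the lower bound in Proposition \ref{prop:caps}.

\begin{proof}[The proof of Proposition \ref{prop:I}]
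By Lemma \ref{lem:pot}, $\mu$ is supported within $o(1)$ of the coordinate planes. Fix a small $\rho\le\delta_0/3$, to be chosen at the end in terms of $d$. The constants $c,C$ will not depend on $\rho$.

Let $X_i$ be the caps of radius $\rho$. Define $m_i$, $\E_i$, $B_{ij}$, $\lambda_j$, and $\Omega$ as in Section \ref{sec:caps}, using the restriction of $\mu$ to these caps. Then $m_i=\frac1d+o(1)$ and $\E_i|y-e_i|=o(1)$. In particular $B_{ij}=o(1)$, and the barycenters $z_i=\E_iy$ equal $e_i+o(1)$.

Call the remaining lines of $\supp\mu$ \emph{outer}. Each is within $o(1)$ of exactly one coordinate plane $\sp\{e_i,e_k\}$, and we say that it has type $\{i,k\}$. Let $a_{ik}=o(1)$ be the mass of the outer lines of this type, and put
\[
b_{ik}=\sum_{j\ne i,k}(B_{ij}+B_{kj})=o(1).
\]

\emph{Step 1: adjusting the coordinate planes.} Fix $\{i,k\}$, write $b=b_{ik}$, and let $j$ run over the other indices. Put $W=\sp\{e_j\}_j$ and consider the seminorm
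\[
G(x)=\sum_jm_j\,\E_j|\langle x,y\rangle|.
\]
For $\zeta\in W$ we have
\begin{equation}\label{eq:zeta}
\E_j|\langle\zeta,y\rangle-\zeta_j|=o(|\zeta|),
\end{equation}
and so $G(\zeta)\ge c|\zeta|$. Let $u$ and $v$ minimize $G$ on $e_i+W$ and $e_k+W$, respectively, and put $\Pi_{ik}=\sp\{u,v\}$.

The space $e_i+W$ contains a vector $u^0=(1+o(1))z_i+o(1)z_k$. Since $G(z_i),G(z_k)\le Cb$, we get
\begin{equation}\label{eq:u}
G(u)\le G(u^0)\le Cb,\qquad|u-u^0|\le Cb.
\end{equation}
The same holds for $v$, with $i$ and $k$ interchanged. In particular $\Pi_{ik}$ is within $Cb$ of $\sp\{z_i,z_k\}$ and within $o(1)$ of $\sp\{e_i,e_k\}$. On $\Pi_{ik}$ define
\[
g(su+tv)=|s|\,G(u)+|t|\,G(v).
\]
Then $G\le g\le Cb$ on the unit vectors of this plane.

An outer point of type $\{i,k\}$ can be written as $x=x_iu+x_kv+\zeta$, where $\zeta=\zeta(x)\in W$ and $|\zeta|=o(1)$. Let $\hat x=(x-\zeta)/|x-\zeta|\in\Pi_{ik}$. As $\langle x,\zeta\rangle=o(|\zeta|)$, we have $\hat x=x-\zeta+o(|\zeta|)$. We claim that
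\begin{equation}\label{eq:key}
G(x)\ge g(\hat x)+c\rho^2|\zeta|-C\rho^2b-C\Omega.
\end{equation}

To prove this, regard $U_j=\langle u,y\rangle$ and $V_j=\langle v,y\rangle$ as random variables on $X_j$. A median $t_j$ of $U_j$ satisfies $|t_j|\le2\E_j|U_j|\le Cb$. Comparing $u$ with $u-\sum_jt_je_j$ and using \eqref{eq:zeta}, and then doing the same for $v$, we find
\[
G(u)\le\sum_jm_jM(U_j)+o(b),\qquad G(v)\le\sum_jm_jM(V_j)+o(b).
\]
By \eqref{eq:zeta} again, $G(x)\ge\sum_jm_jM(x_iU_j+x_kV_j)-o(|\zeta|)$.

For $y,y'\in X_j$ we have $|\langle z_i,y-y'\rangle|\le\lambda_i(y,y')$, and likewise for $k$. Hence \eqref{eq:u} gives
\[
\min\{|\langle u,y-y'\rangle|,|\langle v,y-y'\rangle|\}\le2\min\{\lambda_i,\lambda_k\}+o(\lambda_i+\lambda_k)+Cb|y-y'|.
\]
The mean of $\lambda_i+\lambda_k$ over $X_j^2$ is at most $Cb$, so the mean of the right side is at most $C\Omega+o(b)$. Lemma \ref{lem:median} now yields
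\[
G(x)-g(\hat x)\ge-C\Omega-o(b+|\zeta|).
\]
The triangle inequality also gives $G(x)-g(\hat x)\ge c|\zeta|-Cb$. Averaging these two bounds with weights $1-\rho^2$ and $\rho^2$ proves \eqref{eq:key}.

\emph{Step 2: the random map.} In $\Pi_{ik}$ choose an angular coordinate whose origin is within $o(1)$ of $e_i$. Let $r$ be uniformly distributed in $A=(2\rho,\frac\pi2-2\rho)$. For $s\in A$ put $\tau_r(s)=2\rho$ if $s<r$, and $\tau_r(s)=\frac\pi2-2\rho$ otherwise. Let $\tau_r$ be the identity on the rest of $[0,\frac\pi2]$, and extend it to $\R$ so that it commutes with translation by $\frac\pi2$. Then $\tau_r$ is nondecreasing and $\E\tau_r(s)=s$.

Move each outer point $x$ first to $\hat x$ and then by $\tau_r$, choosing $r$ independently in different planes. Leave the caps unchanged. The resulting random measure $\mu'$ belongs to $\P_N$, is supported on the caps of radius $3\rho$, and gives each of them mass $\frac1d+o(1)$. Primes will denote the quantities of Section \ref{sec:caps} for $\mu'$.

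Throughout the motion, a point of type $\{i,k\}$ has $i$th and $k$th coordinates at least $\rho/2$ in absolute value. Hence $B'_{ik}\ge c\rho\,a_{ik}$. Also $B'_{ij}\ge B_{ij}$ and $\lambda'_j\ge\frac12\lambda_j$, and $\omega$ is nondecreasing in each $\lambda_j$. Therefore
\begin{equation}\label{eq:prime}
\Omega'\ge\tfrac12\Omega,\qquad Q'\ge c\rho\sum_{\{i,k\}}a_{ik}b_{ik}.
\end{equation}

\emph{Step 3: the change in energy.} For $0\le R\le1$, the function $\arcsin(R\cos s)$ is concave on $[-\frac\pi2,\frac\pi2]$. So $f(\langle\cdot,y\rangle)$ is concave along any arc of a great circle that does not meet $y^\perp$. If a point moves along such an arc under $\tau_r$, then by Jensen's inequality its expected interaction with $y$ does not increase. Consider an outer point $x$ of type $\{i,k\}$.

\begin{enumerate}[(a)]
\item \emph{The caps $X_j$ with $j\ne i,k$.} The original interaction of $x$ with these caps is at least $G(x)$. Its final position $x'$ satisfies $|\langle x',y\rangle|\le2\rho$ on them, so the final interaction is at most $(1+C\rho^2)g(x')$. On each arc of motion, $g$ is a nonnegative linear function of the point, and so a concave function of the angle. Thus $\E g(x')\le g(\hat x)$. By \eqref{eq:key}, the expected change is at most
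\[
-c\rho^2|\zeta|+C\rho^2b_{ik}+C\Omega.
\]

\item \emph{The caps $X_i$ and $X_k$.} Outside a set of mass $o(1)$, their points $y$ are within $o(1)$ of $e_i$ or $e_k$. For such $y$ we have $\langle\hat x-x,y\rangle=o(|\zeta|)$, and $|\langle x,y\rangle|$ stays away from $1$. For the other $y$, the interaction changes by at most $C|\zeta|$. So passing from $x$ to $\hat x$ costs $o(|\zeta|)$. Since $\sin2\rho>\rho$, the arcs of motion do not meet $y^\perp$ for any $y\in X_i\cup X_k$. Hence $\tau_r$ does not increase the expected interaction.

\item \emph{Other outer points.} Their total mass is $o(1)$, so replacing all outer points $x$ by $\hat x$ costs $o(1)\int|\zeta|\,d\mu$ in total. It remains to consider $\tau_r$.

Two lines in the same plane have coordinates with $0\le s'-s\le\frac\pi2$. Their new angle is $\tau_r(s')-\tau_r(s)$, which has the same mean as before. If the two types share one index, the inner product is at least $\rho^2/4-o(1)$ in absolute value throughout the motion. We then apply Jensen's inequality to each point in turn. If the types $\{i,k\}$ and $\{j,l\}$ are disjoint, the final interaction is at most $C(b_{ik}+b_{jl})$, by \eqref{eq:u} and the bounds $|\langle z_i,z_j\rangle|\le CB_{ij}$. Such pairs cost $o(1)\sum a_{ik}b_{ik}$ in total.
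\end{enumerate}

Adding these contributions, we obtain for large $n$
\[
\Delta(\mu)\ge\E\Delta(\mu')+c\rho^2\int|\zeta|\,d\mu-C\rho^2\sum_{\{i,k\}}a_{ik}b_{ik}-o(\Omega),
\]
where the integral is over the outer points. Apply Proposition \ref{prop:caps} to $\mu'$ and use \eqref{eq:prime}. If $\rho$ is small enough, then
\[
\Delta(\mu)\ge\frac{c_0}2\,\E(\Omega'+Q')+c\rho^2\int|\zeta|\,d\mu.
\]

\emph{Step 4: conclusion.} Since $\Delta(\mu)\le0$, we have $\zeta=0$ almost everywhere, and $Q'=0$ for some realization. As in the proof of Theorem \ref{t:caps}, this $\mu'$ is split, and its planes correspond to the pairs with $B'_{ik}>0$. If $a_{ik}>0$, then $B'_{ik}>0$, and $b_{ik}=0$ by \eqref{eq:prime}. So $\Pi_{ik}=\sp\{z_i,z_k\}$ is one of these planes. As $\zeta=0$, the measure $\mu$ is carried by the same subspaces as $\mu'$. Thus $\mu$ is split, a contradiction.
\end{proof}

For the second proposition, the first-order inequality between $\Pi$ and $\Pi^\perp$ turns out to be strict. This lets us project the measure onto a plane and its complement.

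\begin{proof}[The proof of Proposition \ref{prop:II}]
Here the constants may depend on $\mu_0$. Let $V$ be $\Pi$ or $\Pi^\perp$. For a unit vector $w\in V$, Lemma \ref{lem:split} gives
\begin{equation}\label{eq:iso}
\int_V|\langle w,y\rangle|\,d\mu_0(y)\ge\int_V\langle w,y\rangle^2\,d\mu_0(y)=\frac1d.
\end{equation}
Also, every atom of $\mu_0$ has mass at most $1/d$. On $\Pi$ both bounds are strict, since equality in either one would make $\mu_0|_\Pi$ a cross. Choose $\kappa\in(0,\frac13)$ so that the atoms in $\Pi$ have mass at most $(1-2\kappa)/d$, and so that the left side of \eqref{eq:iso} is at least $(1+3\kappa)/d$ for $V=\Pi$.

By Lemma \ref{lem:pot}, $\mu=\mu_1+\mu_2$, where $\mu_1$ and $\mu_2$ are supported within $o(1)$ of $\Pi$ and $\Pi^\perp$, respectively. Put
\[
B=\iint|\langle x,y\rangle|\,d\mu_1(x)\,d\mu_2(y).
\]

\emph{Step 1: adjusting the plane.} The support of $\mu_0|_\Pi$ contains two orthogonal lines. Their $\frac\pi8$-neighborhoods have $\mu_1$-mass at least $c$. They therefore contain points $x_1,x_2\in\supp\mu_1$ with $\int|\langle x_s,y\rangle|\,d\mu_2(y)\le CB$ for $s=1,2$. After applying to $\mu$ a rotation within $o(1)$ of the identity, we may assume that $\Pi=\sp\{x_1,x_2\}$.

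For $x\in\supp\mu_1$, let $\xi(x)$ be its component in $\Pi^\perp$, and let $\hat x$ be its normalized projection onto $\Pi$. For $y\in\supp\mu_2$, define $\xi(y)\in\Pi$ and $\hat y\in\Pi^\perp$ in the same way. Then $|\xi|=o(1)$, and $\int|\xi|\,d\mu_2\le CB$ by the choice of $x_1,x_2$. By \eqref{eq:iso} and weak-$*$ convergence,
\[
c|\xi(x)|\le\int|\langle\xi(x),y\rangle|\,d\mu_2(y)\le\int\big(|\langle x,y\rangle|+|\xi(y)|\big)\,d\mu_2(y).
\]
Consequently
\begin{equation}\label{eq:coercive}
\int|\xi|\,d\mu\le CB.
\end{equation}
Let $\hat\mu$ be the image of $\mu$ under $x\mapsto\hat x$. Then $\hat\mu\in\P_N$, $\hat\mu\to\mu_0$, and
\begin{equation}\label{eq:gain}
I(\mu)-I(\hat\mu)\ge2B-\Theta,\qquad\Theta=\sum_{s=1,2}\iint\big(\theta(x,x')-\theta(\hat x,\hat x')\big)\,d\mu_s\,d\mu_s.
\end{equation}

\emph{Step 2: an upper bound for $\Theta$.} Fix a small $\tau>0$; the constants $C$ will not depend on it. Partition the projective spaces of $\Pi$ and $\Pi^\perp$ into finitely many Borel cells of diameter at most $\tau$, whose relative boundaries are $\mu_0$-null. Assign $x$ to the cell $A$ containing $\hat x$. Choose its sign so that $\hat x$ is within $\tau$ of a fixed unit vector $p_A\in A$. Put $m_A=\hat\mu(A)$, and discard cells of mass zero. For small $\tau$ and large $n$,
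\begin{equation}\label{eq:cells}
m_A\le\frac{1-\kappa}d\quad(A\subset\Pi),\qquad m_A\le\frac{1+\kappa}d\quad(A\subset\Pi^\perp).
\end{equation}
Let $D_A$ be the mean of $|\xi(x)-\xi(x')|$ for two independent points assigned to $A$.

Write $\xi=\xi(x)$ and $\xi'=\xi(x')$. For points in the same cell, passing through $\sqrt{1-|\xi|^2}\,\hat x'+\xi$ shows that
\[
\theta(x,x')\le\theta(\hat x,\hat x')+(1+o(1))|\xi-\xi'|.
\]
For different cells, choose $\tau'>0$ so that the closed $\tau'$-neighborhood of the cell boundaries has $\mu_0$-mass less than $\tau$. If $\theta(\hat x,\hat x')<\tau'$, both points lie in this neighborhood, and we bound the integrand of $\Theta$ by $C(|\xi|+|\xi'|)$. If $\theta(\hat x,\hat x')\ge\tau'$, the integrand is $o(|\xi|+|\xi'|)$. Indeed, $\langle x,x'\rangle-\langle\hat x,\hat x'\rangle=O(|\xi|^2+|\xi'|^2)$, and $f$ is Lipschitz away from $\pm1$. In view of \eqref{eq:coercive},
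\begin{equation}\label{eq:Theta}
\Theta\le\sum_Am_A^2D_A+C\tau B.
\end{equation}

\emph{Step 3: a lower bound for $B$.} If $x$ is assigned to $A\subset\Pi$ and $y$ to $A'\subset\Pi^\perp$, then
\[
\langle x,y\rangle=\langle\xi(x),p_{A'}\rangle+\langle p_A,\xi(y)\rangle+O\big(\tau|\xi(x)|+\tau|\xi(y)|\big).
\]
Apply \eqref{eq:energy} to the two main terms, multiply by $m_Am_{A'}$, and sum over the pairs of cells. By \eqref{eq:iso} and the choice of $\kappa$, unit vectors $w\in\Pi^\perp$ and $w'\in\Pi$ satisfy
\[
\sum_{A'\subset\Pi^\perp}m_{A'}|\langle w,p_{A'}\rangle|\ge\frac1d-C\tau,\qquad
\sum_{A\subset\Pi}m_A|\langle w',p_A\rangle|\ge\frac{1+3\kappa}d-C\tau.
\]
Using \eqref{eq:coercive} for the errors, we obtain
\[
2B\ge\frac1d\sum_{A\subset\Pi}m_AD_A+\frac{1+3\kappa}d\sum_{A\subset\Pi^\perp}m_AD_A-C\tau B.
\]
Since $(1-\kappa)(1+3\kappa)\ge1+\kappa$, the bounds \eqref{eq:cells} and \eqref{eq:Theta} give $\Theta\le2(1-\kappa)B+C\tau B$. For small $\tau$, inequality \eqref{eq:gain} becomes
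\[
I(\mu)\ge I(\hat\mu)+\kappa B.
\]

\emph{Step 4: conclusion.} The normalized restriction of $\hat\mu$ to $\Pi^\perp$ converges to an element of $\M_{d-2}$. By the hypothesis it satisfies \eqref{eq:FT}, with equality only if it is split. The restriction to $\Pi$ is covered by Lemma \ref{lem:split}. With $t=\hat\mu(\Pi)$, this gives
\[
I(\hat\mu)\ge\frac\pi2\big(t^2\,T_{2,tN}+(1-t)^2\,T_{d-2,(1-t)N}\big)\ge\frac\pi2T_{d,N}.
\]
As $\Delta(\mu)\le0$, equality holds throughout and $B=0$. So $\hat\mu$ is split, and $\mu=\hat\mu$ by \eqref{eq:coercive}. This is a contradiction.
\end{proof}

\section{Applications to discrete energies and to powers of the angle}\label{sec:cons}

\begin{proof}[The proof of Corollary \ref{cor:discrete}]
Under the hypothesis, $\min I=\frac\pi{2d}$. If the conclusion fails, there are exceptional measures in $\P_N$ for arbitrarily large finite $N$. Since $T_{d,N}\to1/d$, every weak-$*$ limit point of these measures minimizes $I$, and so lies in $\M_d$. This contradicts Theorem \ref{t:main}.
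\end{proof}

For $\alpha>1$ we have $(2\theta/\pi)^\alpha\le2\theta/\pi$, with equality only at $\theta=0$ and $\theta=\frac\pi2$. Theorem \ref{t:main} therefore extends the local optimality of the equally weighted basis, proved in \cite{LM2}, to a weak-$*$ neighborhood that does not depend on the exponent.

\begin{corollary}
For all $\alpha>1$, $N\in\N\cup\{\infty\}$, and $\mu\in\P_N\cap\mathcal U_d$,
\[
\iint\Big(\frac{2\theta(x,y)}\pi\Big)^\alpha d\mu(x)\,d\mu(y)\le1-T_{d,N},
\]
with equality only if $\mu$ is supported on mutually orthogonal lines.
\end{corollary}

By Theorem \ref{t:main}, the hypothesis of Corollary \ref{cor:discrete} is equivalent to the strict inequality $I>\frac\pi{2d}$ on the compact set $\P_\infty\setminus\mathcal U_d$. Unlike \eqref{eq:FT}, this inequality, if true, holds with a positive margin, so its proof would not require a sharp estimate. It remains open for every $d\ge3$.

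\end{document}
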